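\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\conv}{\operatorname{conv}}

\begin{document}

\title{Uniformly PL-convex quasi-norms that cannot be replaced by
norms\footnote{MSC2020: 46B03, 46B20, 46A16, 47A10}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of Davis, Garling and Tomczak-Jaegermann, a Banach space of
analytic martingale cotype $q$ has an equivalent $q$-uniformly PL-convex
quasi-norm. It is proved here that the quasi-norm cannot always be replaced
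by a norm, whatever loss in the modulus is allowed. We construct a separable
reflexive Banach space that has an equivalent $2$-uniformly PL-convex, and
even $2$-uniformly H-convex, $p$-norm for every $p<1$, but has no equivalent
complex uniformly convex norm. The example also shows that having such a norm
is not a three-space property of Banach spaces. The difference between norms
and quasi-norms on this space can be seen in the level sets of resolvents.
\end{abstract}

\section{Introduction}

Let $2\le q<\infty$, and let $m$ be the normalized Lebesgue measure on the
unit circle $\T$. A continuous quasi-norm $[\,\cdot\,]$ on a complex vector
space $X$ is called $q$-uniformly PL-convex if, for some $c>0$,
\begin{equation}\label{PL}
[x]^q+c\,[y]^q\le\int_\T[x+\zeta y]^q\,dm(\zeta),\qquad x,y\in X .
\end{equation}
This is a quantitative form of the complex uniform convexity introduced by
J.~Globevnik (see \cite{G1} and Definition~\ref{defconv} below). A Banach
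space $X$ has analytic martingale cotype $q$ if, for some $C$,
\begin{equation}\label{cotype}
\sum_{k=1}^n\E\|y_k\|^q\le C\,\E\Big\|x+\sum_{k=1}^n\zeta_ky_k\Big\|^q
\end{equation}
whenever $x\in X$, the $\zeta_k$ are independent and uniformly distributed on
$\T$, and each $y_k$ is a bounded measurable $X$-valued function of
$\zeta_1,\dots,\zeta_{k-1}$. Iteration of \eqref{PL} gives \eqref{cotype},
and one would like to know how much convexity can be recovered from
\eqref{cotype}.

For ordinary convexity the answer is complete. Following the work of P.~Enflo
\cite{En}, G.~Pisier \cite{P} proved that a Banach space has martingale
cotype $q$ if and only if it has an equivalent $q$-uniformly convex norm. The
complex counterpart was found in 1984 by W.~J.~Davis, D.~J.~H.~Garling and
N.~Tomczak-Jaegermann \cite{DGT}: inequality \eqref{cotype} holds if and only
if some equivalent \emph{quasi-norm} satisfies \eqref{PL}. Q.~Xu \cite{Xu}
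obtained the corresponding theorem for the larger class of Hardy martingales
and the stronger notion of uniform H-convexity. In both complex theorems the
new functional is an infimum over a class of martingales that is not closed
under arbitrary averaging steps, so the proofs do not give the triangle
inequality. They leave open whether a \emph{norm} can be found when $X$ is a
Banach space.

The weakest form of this question asks only for a complex uniformly convex
norm, with no condition on its modulus. (For norms, complex uniform convexity
and uniform PL-convexity coincide, by a theorem of S.~J.~Dilworth \cite{Di}.)
Such a norm exists on superreflexive spaces \cite{En}, on Banach lattices of
finite cotype (see \cite{DGT,HN} and Appendix~A) and, by a theorem of
U.~Haagerup published in \cite{DGT}, on preduals of von Neumann algebras.
Further examples are surveyed in \cite{CK}. To our knowledge, neither the
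weak nor the quantitative form of the question has been decided for general
Banach spaces.

We show that both have a negative answer, even if $q=2$ and even under the
stronger hypothesis of Xu's theorem. By Theorem~\ref{quasi}, the reflexive
Banach space $\cX$ constructed below has an equivalent $2$-uniformly H-convex
$p$-norm for every $p<1$. By Theorem~\ref{nonorm}, no equivalent norm on
$\cX$ is complex uniformly convex. Moreover, $\cX$ has a Hilbertian subspace
whose quotient has an equivalent complex uniformly convex norm
(Theorem~\ref{three}). Thus the three-space theorem of Enflo, Lindenstrauss
and Pisier \cite{ELP} for uniformly convex renormings has no analogue for
complex uniformly convex norms.

Our example has a parallel in the paper \cite{DS} of E.~B.~Davies and
E.~Shargorodsky on resolvents of constant norm, which builds on \cite{G2,Sh}.
There, the failure of a norm to grow produces a disc $x+\zeta y$ on or near
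the unit sphere. Complex convexity forces $y$ to be small, while a separate
argument bounds it from below. In the examples of \cite{DS}, two coordinates
are attached to a Hilbert space in such a way that the sphere contains discs
whose directions lie in the Hilbert space. Those discs disappear under
renorming. In our example, subspaces of $L_1$ are attached so
that approximate discs of the same kind are present for every equivalent
norm. In Section~\ref{levels} we apply the weighted shifts of \cite{DS,Sh} to
these discs.

The construction uses some classical ideas. The constant $1$ is an
average of functions that are small in $L_p$, $p<1$, as M.~M.~Day observed
\cite{Day}. Products of independent functions of this kind appear in the work
of J.~W.~Roberts \cite{Ro} and of J.~Bourgain and H.~P.~Rosenthal \cite{BR}.
Our space is a twisted sum in the sense of \cite{KP}, and the use of bounded
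trees to rule out renormings is due to R.~C.~James \cite{Ja}. The main new
estimate is Lemma~\ref{tree}.

All spaces are complex. The symbol $\|\cdot\|_p$ refers to $L_p$ of a
probability space, and $\|\cdot\|_H$ is the norm of a Hilbert space. We write
$C$ for absolute constants and $C_p$ for constants depending only on $p$;
their values may change from line to line. Appendix~A contains the definitions
and the known facts about complex convexity that we need.

The table below is a guide to the results. In it, $\exists$ marks the
existence of the object named and N marks its non-existence.
\begin{center}
\begin{tabular}{clcl}
\textbf{Theorem}&\textbf{Space}&$\exists$/N&\textbf{Object}\\
\ref{quasi}&$\cX$&$\exists$&$2$-uniformly H-convex $p$-norm;\\
\ref{nonorm}&$\cX$&N&complex uniformly convex norm;\\
\ref{three}&$\cH$, $\cX/\cH$&$\exists$&$2$-uniformly H-convex norm;\\
\ref{flat}&$\ell_2(\cX\oplus_1\mathbb{C})$, any norm on $\cX$&$\exists$&
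resolvent of constant norm;\\
\ref{noflat}&$\ell_2(\cX\oplus_1\mathbb{C})$, $[\,\cdot\,]_p$ on $\cX$&N&
resolvent of constant quasi-norm.
\end{tabular}
\end{center}

\section{Main results}

Fix $n\in\mathbb{N}$ and put $N=2^n$. Give $\Omega=\{1,\dots,N\}^3$ the
uniform probability measure $\mathbb{P}$, and write its points as
$\omega=(\omega_0,\omega_1,\omega_2)$. Let $\E_j$ be the conditional
expectation given $\omega_j$. For $\gamma=(j,r)$ in
$\Gamma=\{0,1,2\}\times\{1,\dots,N\}$, set
$$
A_\gamma=\{\omega:\ \omega_j=r\},\qquad
\varphi_\gamma=N\mathbf{1}_{A_\gamma}.
$$
Let $W$ be the linear span of the functions $\varphi_\gamma$. If $V$ is a
Banach space, then $W\otimes V$ consists of the $V$-valued functions of the
form
$$
g(\omega)=g_0(\omega_0)+g_1(\omega_1)+g_2(\omega_2).
$$

The first lemma says that mass concentrated on a few of the sets $A_\gamma$
contributes almost nothing to the $L_p$ quasi-norm. The constant in it is
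close to $1$, which will allow us to iterate.

\begin{lemma}\label{step}
Let $0<p<1$, let $V$ be a Banach space and let $g\in W\otimes V$. Then
\begin{equation}\label{stepeq}
\sum_{\gamma\in\Gamma}\Big\|\int_{A_\gamma}g\,d\mathbb{P}\Big\|_V^2
+\|g\|_p^2\le(1+\eta)\|g\|_1^2,
\end{equation}
where $\eta=26N^{-1/3}+p^{-1}(3N^{-2/3})^{1-p}$.
\end{lemma}

\begin{proof}
Assume that $\|g\|_1=1$, and put $a_\gamma=\int_{A_\gamma}\|g\|_V$. Then
$a_\gamma\le1$ and $\sum_\gamma a_\gamma=3$. Since
$$
g=\E_0g+\E_1g+\E_2g-2\E g,
$$
we have $\|g(\omega)\|_V\le3N+2\le5N$ for all $\omega$. Two different sets
$A_\gamma$ intersect in a set of measure at most $N^{-2}$. Therefore
\begin{equation}\label{overlap}
\int_{A_\gamma\cap A_{\gamma'}}\|g\|_V\le\frac5N,\qquad\gamma\ne\gamma'.
\end{equation}
Let
$$
I=\{\gamma:\ a_\gamma>N^{-1/3}\},\qquad
U=\bigcup_{\gamma\in I}A_\gamma,\qquad
b=\int_{\Omega\setminus U}\|g\|_V .
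$$
Then $|I|\le3N^{1/3}$ and $\mathbb{P}(U)\le3N^{-2/3}$. Bonferroni's
inequality and \eqref{overlap} give
$$
\sum_{\gamma\in I}a_\gamma^2\le\sum_{\gamma\in I}a_\gamma
\le1-b+\frac{|I|^2}{2}\cdot\frac5N\le1-b+23N^{-1/3}.
$$
Also $\sum_{\gamma\notin I}a_\gamma^2\le3N^{-1/3}$.

By H\"older's inequality, $\|g\|_p\le1$ and
$\|g\|_p^p\le b^p+\mathbb{P}(U)^{1-p}$. The function $s\mapsto s^{1/p}$ is
increasing on $[0,1]$ and has Lipschitz constant $1/p$ there. Hence
$$
\|g\|_p^2\le\|g\|_p\le b+p^{-1}\mathbb{P}(U)^{1-p}.
$$
The sum of these three estimates gives \eqref{stepeq}.
\end{proof}

Let $Q_n=W^{\otimes n}$, regarded as a subspace of $L_1(\Omega^n)$. Let
$\cT=\bigcup_{k=0}^{n-1}\Gamma^k$ be the set of words of length less than
$n$, including the empty word. Suppose that $f\in Q_n\otimes V$ and
$t=(\gamma_1,\dots,\gamma_k)$, $0\le k\le n$. Integrating $f$ in its first
$k$ variables, we obtain
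$$
f^t=\int_{A_{\gamma_1}\times\dots\times A_{\gamma_k}}f\,d\mathbb{P}^k
\in W^{\otimes(n-k)}\otimes V .
$$
For $k<n$, let $\pi_tf\in W\otimes V$ be the mean of $f^t$ over its last
$n-k-1$ variables.

Put $\theta=e^{2\pi i/3}$, and define the linear maps
$$
Dg=\E_0g+\theta\,\E_1g+\theta^2\,\E_2g,\qquad
\Lambda f=(D\pi_tf)_{t\in\cT}.
$$
Since $1+\theta+\theta^2=0$, we have
\begin{equation}\label{Dphi}
D1=0,\qquad D\varphi_{(j,r)}=\theta^j(\varphi_{(j,r)}-1).
\end{equation}
For a family $z=(z(t))_{t\in\cT}$ of scalar or $V$-valued functions on
$\Omega$, write
$$
\|z\|_{2,p}=\Big(\sum_{t\in\cT}\|z(t)\|_p^2\Big)^{1/2}.
$$
A map $h:\cT\to V$ is identified with the corresponding family of constant
functions. The next lemma shows that $\Lambda$ is bounded modulo such
families, uniformly in $n$.

\begin{lemma}\label{tree}
Let $0<p<1$ and let $V$ be a Banach space. For every $f\in Q_n\otimes V$
there exists $h:\cT\to V$ such that
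$$
\|\Lambda f+h\|_{2,p}\le C_p\|f\|_1 .
$$
The constant does not depend on $n$ or $V$.
\end{lemma}

\begin{proof}
\emph{Part 1.} Put $S_k=\sum_{t\in\Gamma^k}\|f^t\|_1^2$, so that
$S_0=\|f\|_1^2$. For $t\in\Gamma^k$, $k<n$, regard $f^t$ as a function of its
first variable with values in $L_1(\Omega^{n-k-1};V)$. The integral of this
function over $A_\gamma$ is $f^{t\gamma}$, and its norm at $\omega$ is at
least $\|\pi_tf(\omega)\|_V$. Applying Lemma~\ref{step} and summing over $t$,
we get
$$
S_{k+1}+\sum_{t\in\Gamma^k}\|\pi_tf\|_p^2\le(1+\eta)S_k .
$$
By induction,
$$
S_k+\sum_{l<k}\sum_{t\in\Gamma^l}\|\pi_tf\|_p^2\le(1+\eta)^kS_0,
\qquad0\le k\le n.
$$
As $N=2^n$, the product $n\eta$ is bounded in $n$ for each fixed $p$. Thus
\begin{equation}\label{treeeq}
\sum_{t\in\cT}\|\pi_tf\|_p^2\le C_p\|f\|_1^2 .
\end{equation}

\emph{Part 2.} Let $g\in W\otimes V$, and let $\omega,\omega'$ be independent
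uniformly distributed points of $\Omega$. Denote by $\omega^{(j)}$ the point
obtained from $\omega$ by replacing $\omega_j$ with $\omega_j'$. It is
uniformly distributed too, and
$$
Dg(\omega)-Dg(\omega')
=\sum_{j=0}^2\theta^j\big(g_j(\omega_j)-g_j(\omega_j')\big)
=\sum_{j=0}^2\theta^j\big(g(\omega)-g(\omega^{(j)})\big).
$$
Hence $\E\|Dg(\omega)-Dg(\omega')\|_V^p\le6\|g\|_p^p$. Fixing a suitable
value of $\omega'$, we find a vector $v\in V$ with
$\|Dg+v\|_p\le6^{1/p}\|g\|_p$. Let $h(t)$ be this vector for $g=\pi_tf$. The
lemma now follows from \eqref{treeeq}.
\end{proof}

Let $H_n=\ell_2(\cT)$. Note that $\|h\|_{2,p}=\|h\|_H$ for $h\in H_n$. On the
finite-dimensional space $X_n=Q_n\oplus H_n$ we introduce the $p$-norms
\begin{equation}\label{pnorm}
[(f,h)]_p=\big(\|f\|_1^2+\|\Lambda f+h\|_{2,p}^2\big)^{1/2},\qquad0<p<1,
\end{equation}
and the seminorm
$$
\|x\|=\inf\Big\{\sum_{\nu=1}^d[x_\nu]_{1/2}:\ d\in\mathbb{N},\
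x=\sum_{\nu=1}^dx_\nu\Big\}.
$$
We identify $h\in H_n$ with $(0,h)$. The definitions imply that
\begin{equation}\label{trivial}
\|f\|_1\le\|(f,h)\|\le[(f,h)]_{1/2}.
\end{equation}

A twisted sum of Banach spaces need not be locally convex (see \cite{Ri}), so
the following lemma is not automatic. It is the reason for allowing vector
values in Lemma~\ref{tree}.

\begin{lemma}\label{convex}
For all $p\in(0,1)$, $n\in\mathbb{N}$ and $x\in X_n$,
$$
C_p^{-1}\|x\|\le[x]_p\le C_p\|x\| .
$$
\end{lemma}

\begin{proof}
\emph{Part 1.} Let $x_\nu=(f_\nu,h_\nu)$ and $z_\nu=\Lambda f_\nu+h_\nu$ for
$\nu=1,\dots,d$. Apply Lemma~\ref{tree} to $(f_1,\dots,f_d)$ with
$V=\ell_1^d$. This gives $h_\nu'\in H_n$ such that the families
$z_\nu'=\Lambda f_\nu+h_\nu'$ satisfy
\begin{equation}\label{joint}
\Big\|\sum_\nu|z_\nu'|\Big\|_{2,p}\le C_p\sum_\nu\|f_\nu\|_1 .
\end{equation}
Each function $z_\nu(t)-z_\nu'(t)$ is equal to the constant
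$h_\nu(t)-h_\nu'(t)$. By the reverse Minkowski inequality for non-negative
functions in $L_p$, $p<1$,
\begin{align*}
\sum_\nu|h_\nu(t)-h_\nu'(t)|
&\le2^{1/p}\sum_\nu\big(\|z_\nu(t)\|_p+\|z_\nu'(t)\|_p\big)\\
&\le2^{1/p}\Big(\sum_\nu\|z_\nu(t)\|_p+\Big\|\sum_\nu|z_\nu'(t)|\Big\|_p\Big).
\end{align*}
Take the $\ell_2$ norm in $t$ and use \eqref{joint}. The result is
$$
\Big\|\sum_\nu(h_\nu-h_\nu')\Big\|_H\le C_p\sum_\nu[x_\nu]_p .
$$
Since $\sum z_\nu=\sum z_\nu'+\sum(h_\nu-h_\nu')$, this and \eqref{joint}
imply
$$
\Big[\sum_\nu x_\nu\Big]_p\le C_p\sum_\nu[x_\nu]_p ,
$$
with a constant independent of $d$. Together with \eqref{trivial}, this
proves the lemma for $p=1/2$.

\emph{Part 2.} Let $0<p<p'<1$ and $x=(f,h)$. Then $[x]_p\le[x]_{p'}$. By
Lemma~\ref{tree}, there exists $h'\in H_n$ with
$$
\|\Lambda f+h'\|_{2,p}\le\|\Lambda f+h'\|_{2,p'}\le C_{p'}\|f\|_1 .
$$
Hence $\|h-h'\|_H=\|h-h'\|_{2,p}\le C_pC_{p'}[x]_p$. Writing
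$\Lambda f+h=(\Lambda f+h')+(h-h')$, we obtain
$[x]_{p'}\le C_pC_{p'}[x]_p$. So the $p$-norms \eqref{pnorm} are mutually
equivalent, uniformly in $n$.
\end{proof}

We can now define our space. Let
$$
\cX=\Big(\bigoplus_{n=1}^\infty(X_n,\|\cdot\|)\Big)_{\ell_2},
$$
and let $\cH$ be the closed linear span of the spaces $H_n$ in $\cX$. As an
$\ell_2$-sum of finite-dimensional normed spaces, $\cX$ is a separable
reflexive Banach space. For $x=(x_n)\in\cX$, put
$[x]_p=\big(\sum_n[x_n]_p^2\big)^{1/2}$.

\begin{theorem}\label{quasi}
For every $p\in(0,1)$, $[\,\cdot\,]_p$ is an equivalent $2$-uniformly
H-convex $p$-norm on $\cX$, and $(\cX,[\,\cdot\,]_p)$ is isometric to a
subspace of $\ell_2(L_p)$. In particular, $\cX$ has analytic martingale
cotype $2$. Every equivalent norm on $\cX$ is a limit, uniformly on bounded
sets, of equivalent $2$-uniformly H-convex $p$-norms.
\end{theorem}

\begin{proof}
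The equivalence follows from Lemma~\ref{convex}. If $\xi_1,\xi_2,\dots$ are
independent copies of a rotation invariant complex $1$-stable random
variable, then $\|\sum a_k\xi_k\|_p=\|\xi_1\|_p\sum|a_k|$ and
$\|\xi_1\|_p<\infty$. Hence each $Q_n$ embeds isometrically into $L_p$, and
\eqref{pnorm} gives an isometric embedding of $(\cX,[\,\cdot\,]_p)$ into
$\ell_2(L_p)$. By Theorem~\ref{Lp}, $[\,\cdot\,]_p$ is $2$-uniformly
H-convex. In particular it satisfies \eqref{PL} with $q=2$. Applying
\eqref{PL} in each variable $\zeta_k$ and adding, we obtain \eqref{cotype}.

Any equivalent norm $\|\cdot\|'$ satisfies
$(\|F(0)\|')^2\le\int_\T(\|F\|')^2\,dm$ for all polynomials $F$. It follows
that $\big((\|x\|')^2+\tau[x]_p^2\big)^{1/2}$ is a $2$-uniformly H-convex
$p$-norm for each $\tau>0$. It remains to let $\tau\to0$.
\end{proof}

\begin{theorem}\label{nonorm}
No equivalent norm on $\cX$ is complex uniformly convex. More precisely, let
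$\|\cdot\|'$ be an equivalent norm, scaled so that $\|\cdot\|'\le\|\cdot\|$.
For every $n\in\mathbb{N}$ there exist $x\in\cX$ and $v_l\in H_{n+l}$,
$l=1,\dots,n$, such that
\begin{equation}\label{sizes}
\|v_l\|_H=1,\qquad\tfrac12\le\dist(x,\cH)\le\|x\|\le2,
\end{equation}
and
\begin{equation}\label{polydisc}
\Big\|x+\sum_{l=1}^n\zeta_lv_l\Big\|'\le\|x\|'+\frac2n
\qquad\text{whenever }|\zeta_l|\le4^{-l},\ l=1,\dots,n .
\end{equation}
The distance in \eqref{sizes} is taken in the norm $\|\cdot\|$.
\end{theorem}

\begin{proof}
\emph{Part 1.} We first build a bounded tree in $X_n$. Let
$s=(\gamma_1,\dots,\gamma_k)$ be a word with $0\le k\le n$ and
$\gamma_l=(j_l,r_l)$. Write $s|l$ for its initial segment of length $l$, and
put
$$
\varphi_s=\varphi_{\gamma_1}\otimes\dots\otimes\varphi_{\gamma_k}
\otimes1\otimes\dots\otimes1\in Q_n .
$$
Then $\|\varphi_s\|_1=1$. If $k<n$, let $b_s\in H_n$ vanish outside
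$\Gamma^k$ and be given on $\Gamma^k$ by
$$
b_s(\gamma_1',\dots,\gamma_k')
=\prod_{l=1}^k\int_{A_{\gamma_l'}}\varphi_{\gamma_l}\,d\mathbb{P},
$$
an empty product being $1$. For fixed $\gamma$, the integral
$\int_{A_{\gamma'}}\varphi_\gamma$ equals $1$ for $\gamma'=\gamma$, equals
$1/N$ for $2N$ values of $\gamma'$, and vanishes otherwise. Since $2n\le N$,
\begin{equation}\label{bs}
1\le\|b_s\|_H^2=(1+2/N)^k\le3 .
\end{equation}
Define
$$
x_s=(\varphi_s,h_s)\in X_n,\qquad
h_s=\sum_{l=0}^{k-1}\theta^{j_{l+1}}b_{s|l}.
$$

Let $t\in\Gamma^l$, $l<n$. If $l\ge k$, then $\pi_t\varphi_s$ is constant. If
$l<k$, then $\pi_t\varphi_s=b_{s|l}(t)\varphi_{\gamma_{l+1}}$. By
\eqref{Dphi},
$$
(\Lambda\varphi_s+h_s)(t)=
\begin{cases}
\theta^{j_{l+1}}\,b_{s|l}(t)\,\varphi_{\gamma_{l+1}},&l<k,\\
0,&l\ge k.
\end{cases}
$$
As $\|\varphi_\gamma\|_{1/2}=1/N$, it follows from \eqref{trivial} and
\eqref{bs} that
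\begin{equation}\label{bounded}
\|x_s\|^2\le[x_s]_{1/2}^2\le1+\frac{3n}{N^2}\le2 .
\end{equation}

\emph{Part 2.} Let $K_k^n=\{x_s:\ s\in\Gamma^k\}$. For each $j$ we have
$N^{-1}\sum_r\varphi_{(j,r)}=1$. Hence, for $s\in\Gamma^k$ with $k<n$,
$$
\frac1N\sum_{r=1}^Nx_{s(j,r)}=x_s+\theta^jb_s,\qquad j=0,1,2.
$$
The triangle with vertices $1,\theta,\theta^2$ contains the disc
$|\zeta|\le1/2$. In view of \eqref{bs}, the vector $v=b_s/\|b_s\|_H$
satisfies
\begin{equation}\label{disc}
x_s+\zeta v\in\conv K_{k+1}^n,\qquad|\zeta|\le\tfrac12 .
\end{equation}

\emph{Part 3.} We now combine the trees in the summands
$X_{n+1},\dots,X_{2n}$ of $\cX$. For $0\le k\le n$, consider the finite set
$$
K_k=\Big\{\sum_{l=1}^n2^{-l}x^{(l)}:\ x^{(l)}\in K_k^{n+l}\Big\}
$$
and the number $M_k=\max\{\|y\|':\ y\in K_k\}$. By \eqref{trivial} and
\eqref{bounded}, every $y\in K_k$ satisfies
$1/2\le\dist(y,\cH)\le\|y\|\le2$. In particular $0\le M_k\le2$, so there
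exists $k<n$ with $M_{k+1}\le M_k+2/n$.

Choose $x=\sum_l2^{-l}x^{(l)}\in K_k$ with $\|x\|'=M_k$, and let
$v_l\in H_{n+l}$ be the vector associated with $x^{(l)}$ in \eqref{disc}. If
$|\zeta_l|\le4^{-l}$, then $|2^l\zeta_l|\le1/2$. The convex hull of a sum of
sets is the sum of their convex hulls, so
$$
x+\sum_{l=1}^n\zeta_lv_l
=\sum_{l=1}^n2^{-l}\big(x^{(l)}+2^l\zeta_lv_l\big)\in\conv K_{k+1}.
$$
Since $\|\cdot\|'$ is convex, it does not exceed $M_{k+1}$ on this hull. This
proves \eqref{polydisc}.

\emph{Part 4.} Put $\rho=\|x\|'+2/n\le4$. By \eqref{polydisc}, the vectors
$\tilde x=x/\rho$ and $\tilde y=v_1/(4\rho)$ satisfy
$$
\|\tilde x+\zeta\tilde y\|'\le1,\qquad|\zeta|\le1 .
$$
By \eqref{sizes} and Lemma~\ref{convex}, $\|x\|'$ and $\|v_1\|'$ are bounded
below by a positive number independent of $n$. Thus $\|\tilde x\|'\to1$ as
$n\to\infty$, while $\|\tilde y\|'$ stays away from $0$. Hence $\|\cdot\|'$
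is not complex uniformly convex.
\end{proof}

\begin{theorem}\label{three}
The space $\cH$ is isomorphic to $\ell_2$, and $\cX/\cH$ is isomorphic to a
subspace of $\ell_2(L_1)$. Both therefore have equivalent $2$-uniformly
H-convex norms. The space $\cX$ does not embed isomorphically into any Banach
lattice of finite cotype, or into the predual of any von Neumann algebra.
\end{theorem}

\begin{proof}
The claim about $\cH$ follows from Lemma~\ref{convex}. By \eqref{trivial} and
Lemma~\ref{tree},
$$
\|f\|_1\le\inf_{h\in H_n}\|(f,h)\|\le C\|f\|_1,\qquad f\in Q_n .
$$
Hence $\cX/\cH$ is isomorphic to $\big(\bigoplus_nQ_n\big)_{\ell_2}$, to
which Theorem~\ref{Lp} applies with $p=1$. The last claim follows from
Theorem~\ref{nonorm}, because the spaces named in it have equivalent complex
uniformly convex norms (see Appendix~A).
\end{proof}

\section{Level sets of resolvents}\label{levels}

Globevnik \cite{G2} proved that the resolvent of a bounded operator on a
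complex uniformly convex space never has constant norm on an open set. We
show that this conclusion also distinguishes the norms on $\cX$ from the
quasi-norms.

Let $Y$ be $\cX$ with an equivalent norm or quasi-norm. Let
$Y\oplus_1\mathbb{C}$ be the direct sum with $\|(y,a)\|=\|y\|_Y+|a|$, and put
$$
\cY=\ell_2(Y\oplus_1\mathbb{C}).
$$
As a topological vector space, $\cY$ does not depend on the choice made for
$Y$.

\begin{theorem}\label{flat}
Let $Y$ be $\cX$ with any equivalent norm. Then there is a bounded invertible
operator $B$ on $\cY$ such that $\|(B-\lambda I)^{-1}\|$ is constant on the
disc $|\lambda|<1/4$.
\end{theorem}

\begin{proof}
We use finite cyclic versions of the shift in \cite[Theorem~2.4]{DS}. Scaling
the norm $\|\cdot\|'$ of $Y$ does not change the isometry class of $\cY$, so
we may assume that $\|\cdot\|'\le\|\cdot\|$.

\emph{Part 1.} Fix $n$, and take $x,v_1,\dots,v_n$ from
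Theorem~\ref{nonorm}. By \eqref{sizes}, there is a functional $x^*$ of norm
at most $2$ on $\cX$ that vanishes on $\cH$ and satisfies $x^*(x)=1$. By
Lemma~\ref{convex}, there are functionals $v_l^*$ of norm at most $C$ on
$X_{n+l}$ with $v_l^*(v_l)=1$. Extend them by zero to the other summands of
$\cX$. Let $Y_0$ be the common kernel of $x^*,v_1^*,\dots,v_n^*$. Every
$y\in Y$ has a unique decomposition
$$
y=y_0+a_0x+\sum_{l=1}^na_lv_l,\qquad y_0\in Y_0 .
$$
Here $a_0=x^*(y)$ and $a_l=v_l^*(y-a_0x)$. The $v_l$ lie in different
summands of an $\ell_2$-sum, so
\begin{equation}\label{coeff}
\|y_0\|+\Big(\sum_{l=0}^n|a_l|^2\Big)^{1/2}\le C\|y\| .
\end{equation}

Let $u=(0,1/w_n)\in Y\oplus_1\mathbb{C}$, where $w_n\ge1$ is chosen below.
Let $T_n$ be the operator on $Y\oplus_1\mathbb{C}$ that is the identity on
$Y_0$ and acts by
$$
u\mapsto x\mapsto v_1\mapsto\dots\mapsto v_n\mapsto u .
$$
Its powers permute the coefficients, and $\|u\|\le1$. By \eqref{coeff}, there
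is a constant $L$, independent of $n$ and $w_n$, such that
\begin{equation}\label{powers}
\|T_n^jy\|\le L\|y\|',\qquad y\in Y,\ j\in\mathbb{Z}.
\end{equation}

\emph{Part 2.} For $|\lambda|\le1/4$, put
$$
R_n(\lambda)=(T_n^{-1}-\lambda I)^{-1}=\sum_{j=0}^\infty\lambda^jT_n^{j+1}.
$$
By \eqref{powers}, the restriction of $R_n(\lambda)$ to $Y$ has norm at most
$2L$. Moreover,
$$
R_n(\lambda)u=\frac{1}{1-\lambda^{n+2}}
\Big(x+\sum_{l=1}^n\lambda^lv_l+\lambda^{n+1}u\Big),
$$
and \eqref{polydisc} gives
$$
\|R_n(\lambda)u\|\le\mu_n:=\frac{\|x\|'+2/n+4^{-n-1}}{1-4^{-n-2}} .
$$
The numbers $\mu_n$ do not depend on $w_n$. They are bounded above and
bounded away from $0$. Choose $M\ge\max\{2L,\sup_n\mu_n\}$ and set
$w_n=M/\mu_n$. The norm of an operator on $Y\oplus_1\mathbb{C}$ is the larger
of its norms on the two summands. Therefore
\begin{equation}\label{blocks}
\|R_n(\lambda)\|\le M,\qquad
\|R_n(0)\|\ge\frac{M\|x\|'}{\mu_n}\to M\quad(n\to\infty).
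\end{equation}

\emph{Part 3.} We have $T_n^{-1}(0,1)=w_nv_n$, and the sequence $(w_n)$ is
bounded. Together with \eqref{powers}, this shows that
$B=\bigoplus_nT_n^{-1}$ is bounded on $\cY$. Its resolvent for
$|\lambda|\le1/4$ is $\bigoplus_nR_n(\lambda)$. By \eqref{blocks}, the norm of
the resolvent is at most $M$ and equals $M$ at $\lambda=0$. This norm is a
subharmonic function of $\lambda$, so it equals $M$ throughout the open disc.
\end{proof}

\begin{theorem}\label{noflat}
Let $Y=(\cX,[\,\cdot\,]_p)$ with $0<p<1$, and let $B$ be a bounded operator
on $\cY$. Then the operator quasi-norm of $R(\lambda)=(B-\lambda I)^{-1}$ is
not constant on any non-empty open subset of the resolvent set.
\end{theorem}

\begin{proof}
\emph{Part 1.} Let $F$ and $a$ be polynomials with values in $Y$ and
$\mathbb{C}$ respectively. Then
$$
([F]_p+|a|)^2=[F]_p^2+|a|^2+2[aF]_p .
$$
Apply \eqref{H} with $q=2$ to the first two terms and \eqref{submean} to the
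polynomial $aF$. It follows that $Y\oplus_1\mathbb{C}$ is $2$-uniformly
H-convex. Summing over the coordinates, we see that the same is true of the
quasi-norm $[\,\cdot\,]$ of $\cY$.

\emph{Part 2.} The rest is Globevnik's argument. After a translation, suppose
that $R(\lambda)$ has quasi-norm $M$ for $|\lambda|\le\rho$. Let $[u]=1$ and
$F(\zeta)=R(\rho\zeta)u$. Then
$$
B(B-\rho\zeta I)\big(F(\zeta)-F(0)\big)=\rho\zeta u .
$$
Since $B$ is bounded, $[F(\zeta)-F(0)]\ge\delta$ on $\T$ for some $\delta>0$
independent of $u$. Inequality \eqref{H} passes to $F$ from its Taylor
polynomials and gives $[R(0)u]^2+c\delta^2\le M^2$. Taking the supremum over
$u$, we obtain $M^2+c\delta^2\le M^2$, which is impossible.
\end{proof}

\appendix
\section{Auxiliary results on complex convexity}

For $0<p\le1$, a $p$-norm is an absolutely homogeneous function
$[\,\cdot\,]\ge0$ that vanishes only at $0$ and satisfies
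$[x+y]^p\le[x]^p+[y]^p$. It is a continuous quasi-norm, and every norm is a
$p$-norm. By Minkowski's inequality in $\ell_{1/p}$ and $\ell_{2/p}$, the
$\ell_1$-sums and $\ell_2$-sums of $p$-normed spaces are $p$-normed.

\begin{definition}\label{defconv}
(i) A norm is complex uniformly convex if to each $\varepsilon>0$ there
corresponds $\delta>0$ such that $\|x\|\le1-\delta$ whenever
$\|y\|\ge\varepsilon$ and $\max_{|\zeta|\le1}\|x+\zeta y\|\le1$.

(ii) A continuous quasi-norm on $X$ is $q$-uniformly H-convex if there exists
$c>0$ such that
\begin{equation}\label{H}
[F(0)]^q+c\int_\T[F-F(0)]^q\,dm\le\int_\T[F]^q\,dm
\end{equation}
for all polynomials $F:\mathbb{C}\to X$.
\end{definition}

Taking $F(\zeta)=x+\zeta y$ in \eqref{H} gives \eqref{PL}, and a norm
satisfying \eqref{PL} is complex uniformly convex.

The norm of the predual of a von Neumann algebra is $2$-uniformly PL-convex
(Haagerup, see \cite{DGT}). A Banach lattice of finite cotype has an
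equivalent lattice norm that is $q$-concave with constant $1$ for some
$q<\infty$ (see \cite[Sections 1.d and 1.f]{LT}). Such a norm satisfies
$\|x+y\|^q\ge\|x\|^q+\|y\|^q$ for $x,y\ge0$, and so is uniformly monotone.
The complexification of a uniformly monotone Banach lattice is complex
uniformly convex (see \cite{HN,Lee}).

The following result belongs to the theory developed in \cite{DGT,Xu}. We
include a proof because we need it with the exponent $2$ on the circle.

\begin{theorem}\label{Lp}
Let $0<p\le1$. The quasi-norm $[\,\cdot\,]$ of $\ell_2(L_p)$ is $2$-uniformly
H-convex, and every polynomial $F$ with values in this space satisfies
\begin{equation}\label{submean}
[F(0)]\le\int_\T[F]\,dm .
\end{equation}
\end{theorem}

\begin{proof}
Both assertions pass from $L_p$ to $\ell_2(L_p)$, the first by summation and
the second by Minkowski's inequality. So it is enough to consider $L_p$.

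\emph{Part 1.} The function $\chi(z)=|z-1|^2(1+|z|^2)^{p/2-1}$ is smooth on
$\mathbb{C}$, and $\Delta\chi(z)=O(|z|^{p-2})$ at infinity. Hence
$\Delta\chi\le C_p|z|^{p-2}$ everywhere. Since $\Delta|z|^p=p^2|z|^{p-2}$ in
the sense of distributions, $|z|^p-c\chi(z)$ is subharmonic for some
$c\in(0,1]$ depending only on $p$. Let $f$ be a scalar polynomial with
$f(0)\ne0$. Composing with $f/f(0)$, we obtain
\begin{equation}\label{scalar}
|f(0)|^p+c\int_\T\frac{|f-f(0)|^2}{(|f|^2+|f(0)|^2)^{1-p/2}}\,dm
\le\int_\T|f|^p\,dm .
\end{equation}
With the convention $0/0=0$, this also holds if $f(0)=0$.

\emph{Part 2.} Let $F$ be an $L_p$-valued polynomial. The case $F(0)=0$ is
trivial, so assume that $\|F(0)\|_p=1$. For $\zeta\in\T$, put
$$
u=\|F(\zeta)\|_p,\qquad\psi=\|F(\zeta)-F(0)\|_p,\qquad
G=(|F(\zeta)|^2+|F(0)|^2)^{1/2}.
$$
Then $\int G^p\le u^p+1$, where the integral is over the underlying measure
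space. By H\"older's inequality,
$$
\psi^p\le\Big(\int|F(\zeta)-F(0)|^2\,G^{p-2}\Big)^{p/2}(u^p+1)^{1-p/2}.
$$
Integrating \eqref{scalar} over the same space therefore gives
\begin{equation}\label{pmoment}
1+c\int_\T\psi^2(u^p+1)^{1-2/p}\,dm\le\int_\T u^p\,dm .
\end{equation}
In particular $\int_\T u\,dm\ge\big(\int_\T u^p\,dm\big)^{1/p}\ge1$, which is
\eqref{submean}.

\emph{Part 3.} The function $\kappa(u)=u^2-1-\frac2p(u^p-1)$ is non-negative
for $u\ge0$, by the convexity of $s\mapsto s^{2/p}$. There is $u_0\ge1$,
depending only on $p$, such that $\kappa(u)\ge u^2/2$ for $u\ge u_0$. By
\eqref{pmoment},
$$
\int_\T u^2\,dm-1\ge
\int_\T\Big(\kappa(u)+\frac{2c}{p}\,\psi^2(u^p+1)^{1-2/p}\Big)\,dm .
$$
Where $u\le u_0$, the second term of the integrand is at least $\psi^2/C_p$.
Where $u>u_0$, we have $\psi^p\le u^p+1\le2u^p$, so the first term is at
least $\psi^2/C_p$. This proves \eqref{H} with $q=2$.
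\end{proof}

\end{document}
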